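\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NF}{\mathcal{N}_F}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Invariant random subgroups of Neretin groups]{A short proof that Neretin groups have no non-trivial invariant random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zheng proved that an ergodic invariant random subgroup of a coloured Neretin group is either trivial or contains the derived subgroup. We give a short elementary proof, which treats all colourings at once and uses no structure theory of finite permutation groups.
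\end{abstract}

\maketitle

\section{Introduction}

The closed subgroups of a locally compact group $G$ form a compact space $\Sub(G)$ under the Chabauty topology, and $G$ acts on this space by conjugation. Following \cite{AGV}, an invariant Borel probability measure for this action is called an \emph{invariant random subgroup} (IRS). Closed normal subgroups and lattices provide the basic examples. The convex combinations of $\delta_{\{id\}}$ and $\delta_G$ are regarded as trivial.

Fix $d\ge 2$ and a regular tree $\T$ of degree $d+1$. Neretin \cite{Neretin} introduced the group $\mathcal N_d$ of homeomorphisms of $\partial\T$ that are locally given by tree automorphisms. Kapoudjian \cite{Kap} showed that it is simple, and Bader, Caprace, Gelander and Mozes \cite{BCGM} showed that it has no lattice. Lederle \cite{Lederle} attached a \emph{coloured Neretin group} $\NF$ to each permutation group $F$ on the set $D=\{0,\dots,d\}$, with $\mathcal N_{\Sym(D)}=\mathcal N_d$. The purpose of this note is to give a new proof of the following theorem of Zheng.

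\begin{theorem}[{\cite[Theorem 1.1]{Zheng}}]\label{main}
Let $F\le\Sym(D)$ be arbitrary and let $\mu$ be an ergodic IRS of $\NF$. If $\mu\ne\delta_{\{id\}}$, then $\mu$-a.e.\ $H$ contains $\NF'=[\NF,\NF]$. In particular, every IRS of $\mathcal N_d$ is trivial.
\end{theorem}

The theorem follows quickly from the next statement. A \emph{ball $3$-cycle} is an element of order three that permutes three disjoint balls of $\partial\T$ cyclically and is the identity elsewhere; the precise definition is in Section~\ref{sec:prelim}.

\begin{proposition}\label{key}
Let $\mu$ be an IRS of $\NF$. Then $\mu$-a.e.\ $H$ has the following property. If $h\in H$ moves a point $\xi\in\partial\T$, then $H$ contains every ball $3$-cycle whose support avoids $\xi$ and $h\xi$.
\end{proposition}

Zheng's proof passes to finite symmetric sub-quotients and shows that the subgroups induced there by $H$ contain large alternating groups. It treats intransitive, primitive and imprimitive subgroups separately, using the Praeger--Saxl bound \cite{PS} and a recursive estimate for the probability that two random sets are matched by a tree automorphism. The estimates are summed by the Borel--Cantelli lemma, and intransitive $F$ requires a further argument. The conclusion then comes from the work of Dudko and Medynets \cite{DM} on Higman--Thompson type groups.

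None of these steps is needed here, because we only have to establish \emph{transitivity}. Suppose that $H$ contains an element moving a small region $V$ to a disjoint region $U$, and cut both into tiny balls. A counting argument shows that, with high probability, the permutations of these balls that are induced by $H$ and supported in $U\cup V$ have an orbit filling almost all of $U$. Now let $x,y$ be two balls of the same type located elsewhere. However large they are, $\NF$ can exchange them with tiny balls of $U$. By invariance of $\mu$, with high probability $H$ therefore induces a permutation that takes $x$ to $y$ and is supported in $U\cup V\cup x\cup y$. A second, disjoint pair of regions gives a permutation taking $x$ to a third ball $z$. The two supports meet only in $x$, so the commutator is a $3$-cycle on $x,y,z$.

Several ingredients come from earlier work. The finite sub-quotients, and the comparison between the factorial order of a symmetric group and the exponential order of a group of tree automorphisms, are from \cite{BCGM}. Their use for IRSs is due to Zheng. Steps 1 and 2 of our Lemma~\ref{join} are a variant of the subgroup index lemma \cite[Lemma 2.1]{Zheng}, and our Lemma~\ref{giant} is a crude substitute for the matching estimate \cite[Lemma 6.1]{Zheng}. Dividing one conjugate of an element by another is the usual device in commutator lemmas, see \cite{Zheng2,LBMB}. Exchangeability of orbits is familiar from the study of IRSs of locally finite symmetric groups \cite{Vershik,TTD}. The commutator identity is the one behind Bochert's theorem \cite{Bochert}, and the subgroup generated by ball $3$-cycles is modelled on Nekrashevych's alternating full group \cite{Nek}. What appears to be new is the exchange of large balls with tiny ones, which reduces the problem to transitivity. This exchange is unavailable in the open subgroups $O^A_F$ of \cite{Zheng}, so we do not reprove Zheng's auxiliary result on those groups \cite[Proposition 1.2]{Zheng}.

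\subsection*{Organization of the paper}
Section~\ref{sec:finite} contains two lemmas on permutations, and Section~\ref{sec:prelim} fixes notation. Theorem~\ref{main} is deduced from Proposition~\ref{key} in Section~\ref{sec:deduce}, and the proposition is proved in Section~\ref{sec:key}.

\section{Two lemmas on finite permutation groups}\label{sec:finite}

Groups act on the left. The \emph{support} of a bijection is the set of points that it moves. The first lemma is classical.

\begin{lemma}[Commutator lemma]\label{comm}
If the supports of two permutations $s,t$ have exactly one point $x$ in common, then $sts^{-1}t^{-1}$ is a $3$-cycle with support $\{x,sx,tx\}$.
\end{lemma}

\begin{proof}
Put $y=sx$ and $z=tx$. Then $t$ fixes $y$ and moves $z$, so $x,y,z$ are distinct. Since $s$ agrees with the transposition $(x\,y)$ on the support of $t$, we have $sts^{-1}=(x\,y)\,t\,(x\,y)$. Hence $sts^{-1}t^{-1}=(x\,y)(tx\ \,ty)=(x\,y)(z\,y)$.
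\end{proof}

\begin{lemma}[Giant orbit lemma]\label{giant}
Let $\Omega$ be a set of even size $N\ge2$, let $\Gamma\trianglelefteq L\le\Sym(\Omega)$, and let $c,\eta>0$. Suppose that
\begin{enumerate}
\item[(i)] $|\Gamma|\ge(cN)^N$;
\item[(ii)] some subset $X\subseteq\Omega$ of size $N/2$ has at least $\eta\binom{N}{N/2}$ images under $L$.
\end{enumerate}
Then some $\Gamma$-orbit contains all but at most $2/(c^3\eta^2)$ points of $\Omega$.
\end{lemma}

\begin{proof}
Let $Y$ be a largest $\Gamma$-orbit and put $r=|Y|$. We may assume $r<N$. Each point has at most $r$ images under $\Gamma$, so $|\Gamma|\le r^N$, and (i) gives $r\ge cN$. The group $L$ permutes the $\Gamma$-orbits, so $Y$ has at most $1/c$ images under $L$. Thus $|tX\cap Y|=|X\cap t^{-1}Y|$ takes at most $1/c$ values as $t$ ranges over $L$. By (ii) and the standard bounds $\binom{N}{N/2}\ge 2^N/\sqrt{2N}$ and $\binom mj\le 2^m/\sqrt m$,
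\[
\frac{\eta\,2^N}{\sqrt{2N}}\le\eta\binom{N}{N/2}\le\frac1c\max_j\binom rj\binom{N-r}{N/2-j}\le\frac{2^N}{c\sqrt{r(N-r)}}.
\]
So $r(N-r)\le 2N/(c\eta)^2$, and the claim follows from $r\ge cN$.
\end{proof}

\section{Preliminaries on coloured Neretin groups}\label{sec:prelim}

Colour the edges of $\T$ by $D$ so that each colour occurs once at each vertex. The Burger--Mozes group $U(F)$ \cite{BM} consists of the automorphisms of $\T$ that induce, at every vertex, a permutation of colours belonging to $F$. The group $\NF$ consists of the homeomorphisms of $\partial\T$ that agree near each point with some element of $U(F)$. It has a unique group topology in which $U(F)$ is an open subgroup \cite{Lederle}. We quote the following facts.
\begin{itemize}
\item For every $F$, the group $\NF$ is compactly generated and $\NF'$ is simple \cite[Theorem 1.2]{Lederle}.
\item The group $\mathcal N_d$ is simple \cite{Kap}, so $\mathcal N_d'=\mathcal N_d$.
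\end{itemize}
Compact generation is used only to know that open subgroups have countable index.

\subsection*{Balls}
Choose a root $v_0$. For $v\ne v_0$, let $\T_v$ be the subtree formed by $v$ and its descendants. Its boundary $C_v\subset\partial\T$ is called a \emph{ball}. The $d^n$ descendants of $v$ at distance $n$ from $v$ define the \emph{sub-balls of depth $n$} of $C_v$. A \emph{similarity} $C_v\to C_w$ is the restriction of an element $u\in U(F)$ with $u\T_v=\T_w$. Two balls are \emph{similar} if there is a similarity between them. We use three properties.
\begin{enumerate}
\item[(B1)] Inverses and composites of similarities are similarities. A similarity $B\to B'$ maps each sub-ball of depth $n$ of $B$ onto a sub-ball of depth $n$ of $B'$, by a similarity.
\item[(B2)] Each $g\in\NF$ restricts to a similarity on $C_v$ for all $v$ far enough from $v_0$.
\item[(B3)] For any balls $B,B'$ and any $n\ge2$, at least $d^{n-2}$ sub-balls of depth $n$ of $B$ are similar to $B'$.
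\end{enumerate}
Property (B1) is immediate. Property (B2) follows from compactness of $\partial\T$, since an automorphism $u$ satisfies $u\T_v=\T_{uv}$ whenever $u^{-1}v_0\notin\T_v$. For (B3), give $C_v$ the colour of the edge joining $v$ to its parent. Balls of the same colour are similar, by a colour-preserving automorphism. Since $|D|\ge3$, every ball has sub-balls of depth $2$ of all colours. Apply this to each sub-ball of depth $n-2$ of $B$.

Let $B_1,B_2,B_3$ be disjoint balls that do not cover $\partial\T$. A \emph{ball $3$-cycle} on them is an element $\tau\in\NF$ with $\tau^3=id$ that restricts to similarities $B_1\to B_2\to B_3\to B_1$ and is the identity elsewhere.

\subsection*{Finite sub-quotients}
By a \emph{partition} we mean a finite partition $\cP$ of $\partial\T$ into balls, called its \emph{cells}. Any finite family of disjoint balls extends to a partition. Write $\cP_m$ for the partition into the sub-balls of depth $m$ of the cells of $\cP$.

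Let $O_\cP\le\NF$ be the group of homeomorphisms that map each cell onto a cell by a similarity. Let $\pi_\cP:O_\cP\to\Sym(\cP)$ be the action on cells, and let $K_\cP$ be its kernel. Membership in $U(F)$ is checked vertex by vertex, so $K_\cP$ is the pointwise stabilizer in $U(F)$ of the finite subtree spanned by the vertices $v$ with $C_v\in\cP$. Hence $K_\cP$ is compact and open, $K_\cQ\le K_\cP$ when $\cQ$ refines $\cP$, and the groups $K_{\cP_m}$ form a neighbourhood basis of the identity.

If $\Omega\subseteq\cP$ consists of similar cells, then $\Sym(\Omega)$ lifts to a subgroup of $O_\cP$. Indeed, choose similarities $\phi_\omega$ from a fixed ball onto the cells $\omega\in\Omega$. Let $a\in\Sym(\Omega)$ act as $\phi_{a\omega}\phi_\omega^{-1}$ on each $\omega\in\Omega$, and as the identity on all other cells. We denote a permutation and its lift by the same letter.

For $H\in\Sub(\NF)$ put
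\[
H_\cP=\pi_\cP(H\cap O_\cP)\le\Sym(\cP).
\]
The map $H\mapsto H_\cP$ is equivariant under conjugation by $O_\cP$. It is Borel, because meeting a given compact open set is a clopen condition on $H$.

\section{Proof of Theorem \ref{main} given Proposition \ref{key}}\label{sec:deduce}

\begin{lemma}\label{generate}
The ball $3$-cycles generate $\NF'$.
\end{lemma}

\begin{proof}
Ball $3$-cycles exist by (B3). Let $\tau$ be one, on $B_1,B_2,B_3$. The involution $s$ that equals $\tau$ on $B_1$, $\tau^{-1}$ on $B_2$ and the identity elsewhere conjugates $\tau$ to $\tau^{-1}$. So $\tau=s\tau s^{-1}\tau^{-1}\in\NF'$.

For each $n$, the element $\tau$ is the product of the ball $3$-cycles $\tau_B$ that agree with it on $B\cup\tau B\cup\tau^2B$, where $B$ runs over the sub-balls of depth $n$ of $B_1$. Given $f\in\NF$, property (B2) shows that for large $n$ each $f\tau_Bf^{-1}$ is a ball $3$-cycle. Thus the ball $3$-cycles generate a non-trivial normal subgroup of the simple group $\NF'$.
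\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be any IRS of $\NF$, and let $H\ne\{id\}$ have the property in Proposition~\ref{key}. Choose $h\in H$ and $\xi$ with $h\xi\ne\xi$, and let $\tau$ be any ball $3$-cycle. Some ball avoids $\xi$, $h\xi$ and the support of $\tau$. By (B3) this ball contains the support of a ball $3$-cycle $\tau'$. The property applied to $h$ gives $\tau'\in H$. Applied to $\tau'$ in place of $h$, it gives $\tau\in H$. By Lemma~\ref{generate}, $H\ge\NF'$.

So $\mu$-a.e.\ $H$ is trivial or contains $\NF'$. If $\mu$ is ergodic, the invariant event $H=\{id\}$ has measure $0$ or $1$, which proves the first assertion. The second follows from $\mathcal N_d'=\mathcal N_d$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:key}

Let $\mu$ be an IRS of $\NF$. For the next two lemmas, fix a partition $\cP$, an element $g\in\NF$, and eleven distinct cells
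\[
x,\ y,\ z,\qquad U_1,\dots,U_4,\qquad V_1,\dots,V_4
\]
of $\cP$ such that $x,y,z$ are similar, $U_1,\dots,U_4$ are similar, and $g$ restricts to a similarity $V_i\to U_i$ for each $i$. Put
\[
K=K_\cP,\qquad E=\{H\in\Sub(\NF):\ H\cap gK\ne\emptyset\}.
\]
Let $\cQ_n$ be the partition obtained from $\cP$ by keeping $x,y,z$ intact and replacing every other cell by its sub-balls of depth $n$. By (B1), $K\le O_{\cQ_n}$.

\begin{lemma}\label{join}
Let $J_n$ be the event that $H_{\cQ_n}$ contains a permutation that takes $x$ to $y$ and moves only $x$, $y$ and cells lying in $U_1\cup U_2\cup V_1\cup V_2$. Then $\mu(E\setminus J_n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ and $n\ge2$, and write $\cQ=\cQ_n$ and $\pi=\pi_\cQ$. Among the cells of $\cQ$ similar to $x$, let $Z$, $\Omega$ and $\Omega'$ be the sets of those lying in $U_1$, in $U_1\cup U_2$ and in $V_1\cup V_2$, respectively. Put $N=|\Omega|$. By (B1) and (B3),
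\[
g\Omega'=\Omega,\qquad |Z|=N/2,\qquad N\ge d^{n-2}.
\]
The group $W=\pi(K)$ preserves $Z$, $\Omega$ and $\Omega'$. An element of $W$ is determined by permutations of the children of at most $|\cP|d^n$ vertices. Hence
\begin{equation}\label{eq:W}
|W|\le(d!)^{|\cP|d^n}\le\beta^N,\qquad\text{where }\beta=(d!)^{d^2|\cP|}.
\end{equation}

\smallskip
\emph{Step 1: many conjugates of $H$ lie in $E$.} Lift $\Sym(\Omega)$ to $O_\cQ$ and define
\[
A(H)=\{a\in\Sym(\Omega):\ a^{-1}Ha\in E\},\qquad \Xi=\{H:\ |A(H)|<\eta N!\}.
\]
We have $A(bHb^{-1})=bA(H)$ for $b\in\Sym(\Omega)$, so $\Xi$ is invariant under $\Sym(\Omega)$. By invariance of $\mu$, it follows that $\mu(\Xi\cap E)=\mu\{H\in\Xi: a\in A(H)\}$ for every $a\in\Sym(\Omega)$. Averaging over $a$ gives
\begin{equation}\label{eq:Xi}
\mu(\Xi\cap E)=\int_\Xi\frac{|A(H)|}{N!}\,d\mu(H)\le\eta.
\end{equation}

\smallskip
\emph{Step 2: a giant orbit.} Fix $H\notin\Xi$. For each $a\in A(H)$ choose $k_a\in K$ such that $h_a=agk_aa^{-1}\in H$, and put $w_a=\pi(k_a)\in W$. For $a,b\in A(H)$,
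\[
h_a^{-1}h_b=a\,k_a^{-1}\,(g^{-1}a^{-1}b\,g)\,k_b\,b^{-1}.
\]
By (B1), the factor in parentheses permutes the cells of $\Omega'$ by similarities and is the identity elsewhere. So all five factors lie in $O_\cQ$, and $t_{a,b}=\pi(h_a^{-1}h_b)$ belongs to $H_\cQ$. This permutation preserves $\Omega$ and $\Omega'$, and
\begin{equation}\label{eq:t}
t_{a,b}=a\,w_a^{-1}w_b\,b^{-1}\quad\text{on }\cQ\setminus\Omega'.
\end{equation}

Let $L\le\Sym(\Omega)$ consist of the restrictions to $\Omega$ of the elements of $H_\cQ$ that preserve $\Omega$ and $\Omega'$. Let $\Gamma\trianglelefteq L$ consist of the restrictions of those that moreover fix every cell outside $\Omega\cup\Omega'$. We check the hypotheses of Lemma~\ref{giant}.

(i) If $w_a=w_b$, then $ab^{-1}\in\Gamma$ by \eqref{eq:t}. Some element of $W$ equals $w_a$ for at least $|A(H)|/|W|$ values of $a$. By \eqref{eq:W} and $N!\ge(N/e)^N$,
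\[
|\Gamma|\ge\eta\,\beta^{-N}N!\ge(cN)^N,\qquad\text{where }c=\eta/(e\beta).
\]

(ii) Fix $b\in A(H)$. Since $W$ preserves $Z$, formula \eqref{eq:t} shows that $t_{a,b}$ maps $bZ$ onto $aZ$ for every $a\in A(H)$. Each subset of $\Omega$ of size $N/2$ equals $aZ$ for exactly $N!/\binom{N}{N/2}$ elements $a\in\Sym(\Omega)$. So $bZ$ has at least $\eta\binom{N}{N/2}$ images under $L$.

Therefore some $\Gamma$-orbit contains all but at most $M=2/(c^3\eta^2)$ cells of $\Omega$. The number $M$ does not depend on $n$.

\smallskip
\emph{Step 3: bringing in $x$ and $y$.} Put $\Omega^+=\Omega\cup\{x,y\}$. For any $H$, let $\Lambda(H)$ be the group of elements of $H_\cQ$ supported in $\Omega^+\cup\Omega'$. Let $\Theta$ be the event that some $\Lambda(H)$-orbit contains all but at most $M+2$ cells of $\Omega^+$. By Step 2, every $H\notin\Xi$ lies in $\Theta$.

The cells of $\Omega^+$ are similar, so $\Sym(\Omega^+)$ lifts to $O_\cQ$. For $a\in\Sym(\Omega^+)$ we have $\Lambda(aHa^{-1})=a\Lambda(H)a^{-1}$, and so $\Theta$ is invariant under $\Sym(\Omega^+)$. Hence the number
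\[
p=\mu\{H\in\Theta:\ \omega\text{ and }\omega'\text{ lie in different }\Lambda(H)\text{-orbits}\}
\]
is the same for all pairs of distinct cells $\omega,\omega'\in\Omega^+$. For each $H\in\Theta$, the proportion of such pairs that lie in different orbits is at most $2(M+2)/(N+2)$. Averaging over pairs bounds $p$ by this quantity.

If $x$ and $y$ lie in the same $\Lambda(H)$-orbit, then $H\in J_n$. Taking $(\omega,\omega')=(x,y)$ and using \eqref{eq:Xi}, we obtain
\[
\mu(E\setminus J_n)\le\eta+\frac{2(M+2)}{N+2}.
\]
Let $n\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{lemma}\label{cycle}
For $\mu$-a.e.\ $H\in E$, the group $H_\cP$ contains the $3$-cycle $(x\,y\,z)$.
\end{lemma}

\begin{proof}
Let $J_n'$ be defined like $J_n$, with $z,U_3,U_4,V_3,V_4$ in place of $y,U_1,U_2,V_1,V_2$. By symmetry, Lemma~\ref{join} also gives $\mu(E\setminus J_n')\to0$. So a.e.\ $H\in E$ lies in $J_n\cap J_n'$ for some $n$.

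For such $H$ and $n$, the group $H_{\cQ_n}$ contains permutations $s,t$ with $sx=y$ and $tx=z$ whose supports meet only in $x$. By Lemma~\ref{comm} it contains $(x\,y\,z)$. Let $\sigma\in O_\cP\cap O_{\cQ_n}$ be a lift of $(x\,y\,z)$ that is the identity outside $x\cup y\cup z$. Then $H$ meets $\sigma K_{\cQ_n}\subseteq\sigma K_\cP$, which means that $(x\,y\,z)\in H_\cP$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
There are only countably many choices for the partition $\cP$, the eleven cells and the coset $gK_\cP$. Thus a.e.\ $H$ lies outside the exceptional null set of Lemma~\ref{cycle} for all choices at once. Fix such an $H$.

Let $h\in H$ move $\xi$, and let $\tau$ be a ball $3$-cycle on balls $B_1,B_2,B_3$ that avoid $\xi$ and $h\xi$. By (B2) and continuity, $h$ restricts to a similarity $V\to U$, where $V$ is a ball containing $\xi$ and $U,V,B_1,B_2,B_3$ are pairwise disjoint. Extend these five balls to a partition $\cP$, and let $m\ge4$. By (B3), $U$ contains four similar cells $U_1,\dots,U_4$ of $\cP_m$. By (B1), the sets $V_i=h^{-1}U_i$ are cells of $\cP_m$, and $h$ restricts to similarities $V_i\to U_i$.

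The element $\tau$ lies in $O_{\cP_m}$, and $\pi_{\cP_m}(\tau)$ is the product of the $3$-cycles $(x\ \,\tau x\ \,\tau^2x)$ over the cells $x\subseteq B_1$ of $\cP_m$. Lemma~\ref{cycle}, applied to $\cP_m$ with $g=h$, puts each of these $3$-cycles in $H_{\cP_m}$. Hence $H$ meets $\tau K_{\cP_m}$ for every $m\ge4$. Since $H$ is closed, $\tau\in H$.
\end{proof}

\end{document}
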